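\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\centerline{\bf SIMPLE LIE AND ASSOCIATIVE ALGEBRAS}
\centerline{\bf WITH A PRESCRIBED NUMBER OF GENERATORS}
\vskip 10pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.} Let $F$ be any field, and let $d(A)$ denote the least number of generators of an $F$-algebra $A$. We answer in the negative the question whether finitely generated simple Lie algebras, or simple associative algebras, have a bounded number of generators. More precisely, (a) for every real $\alpha\ge0$ there is a central simple associative algebra $A$ with $d(M_r(A))=2+\lfloor\alpha/r^2\rfloor$ for all $r\ge1$; (b) for every $n\ge3$, each Lie algebra of at most countable dimension embeds in a central simple Lie algebra $L$ with $d(L)=n$. These numbers do not change under extension of the base field.}

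\vskip 10pt
\centerline{\bf \S1 Introduction}
\vskip 4pt

Let $F$ be a field. Associative algebras, their subalgebras and their homomorphisms are unital. The {\it rank} $d(A)$ of an algebra $A$ is the least number of elements that generate it. For a field $K\supseteq F$ we write $A_K=K\otimes_FA$, and we compute $d(A_K)$ over $K$. We call $A$ {\it central simple} if $A_K$ is simple for every such $K$. For an associative algebra this means that $A$ is simple with center $F$. No finiteness of dimension is assumed.

The familiar simple algebras have very small rank. Kuranishi [K] proved that finite-dimensional simple complex Lie algebras are generated by two elements, and Bois [Bo] extended this to algebraically closed fields of characteristic $p>3$. There are exceptions in characteristics 2 and 3 (see [CJZ]). Bokut, Chen and Mo [BCM] showed that over a countable field every countably generated Lie algebra embeds in a simple Lie algebra of rank 2. Many other finitely generated simple Lie algebras arise from associative algebras (see [AAJZ, Gr]).

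It is natural to ask whether every finitely generated simple algebra has rank at most 2, or at least bounded rank. For groups, Guba [Gu] constructed a finitely generated simple group that is not 2-generated, and Osin and Thom [OT] constructed simple groups with large first $\ell^2$-Betti number, and hence large rank. Elliott, Li and Niu [ELN] recently settled the related generator problem for simple C$^*$-algebras. We are not aware of an earlier finitely generated simple Lie algebra of characteristic 0 that was shown to need three generators.

In this paper we show that every rank $n\ge3$ occurs, over every field. We first construct central simple associative algebras $A$ with
$$
d(M_r(A))=2+\lfloor\alpha/r^2\rfloor,\quad\forall\,r\ge1,
\eqno(1.1)
$$
where $\alpha\ge0$ is any given real number (see Theorem 2.5). We then prove that every Lie algebra of at most countable dimension embeds in a central simple Lie algebra of rank exactly $n$ (see Theorem 3.3). Simple Jordan algebras also have unbounded finite rank (see Corollary 3.4).

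The algebra $A$ is a direct limit, along surjections, of matrix algebras over free products. Each surjection makes one more element generate the unit ideal, and uses up only a small proportion of the free variables. The remaining variables are detected by derivations. The plan of carrying a homological lower bound through a chain of quotients is that of [OT]. The passage from free generators to matrices of free generators is a form of the matrix reduction of [Be].

\vskip 10pt
\centerline{\bf \S2 Simple associative algebras of prescribed rank}
\vskip 4pt

For an algebra $E$ over a field $k$, denote by $E\langle x_1,\dots,x_\rho\rangle$ the free product over $k$ of $E$ and the free algebra $k\langle x_1,\dots,x_\rho\rangle$. The variables do not commute with $E$. If we fix a basis of $E$ containing 1, this algebra has as a basis the words
$$
b_0x_{i_1}b_1\cdots x_{i_l}b_l,\quad l\ge0,
\eqno(2.1)
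$$
where the $b_j$ lie in the chosen basis. We call $l$ the {\it degree} of the word. In particular, an inclusion of coefficient algebras induces an inclusion of free products.

If $\rho\ge2$, the center of $E\langle x_1,\dots,x_\rho\rangle$ is $k$. Indeed, let $z$ commute with $x_1$. Suppose that some word of $z$ is not a power of $x_1$, and choose such a word $w$ with the fewest initial letters $x_1$. Then $wx_1$ occurs in $zx_1$ but not in $x_1z$, which is impossible. So a central element lies in $k[x_1]\cap k[x_2]=k$.

We denote matrix units by $e_{ab}$ and the identity matrix by $I$. We shall use the following two results.

\vskip 4pt
{\it Cohn's theorem} [C]. A ring with an exhaustive filtration $R_0\subseteq R_1\subseteq\cdots$, whose associated graded ring is an Ore domain, embeds in a division ring.

{\it Martindale's theorem} [M], in the case of simple algebras. Let $C$ be a central simple $k$-algebra. If a nonzero element of $C\langle x_1,\dots,x_\rho\rangle$ vanishes under all substitutions of elements of $C$, then $C$ has a nonzero idempotent $e$ with $\dim_keCe<\infty$.
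\vskip 4pt

Our coefficients will come from an algebra of Weyl type. Its simplicity is proved by the usual argument of lowering degrees by commutators, as in [SZZ, Theorem 2.2].

\vskip 4pt
{\bf Lemma 2.1}. {\it Let $k$ be a finite or countable field, and let $G$ be a Lie $k$-algebra of at most countable dimension. There is a countable $k$-algebra $C\supseteq U(G)$ with the following properties.

i) $C$ is central simple.

ii) If $0\ne f\in C\langle x_1,\dots,x_\rho\rangle$, then $f(c_1,\dots,c_\rho)\ne0$ for some $c_i\in C$.

iii) For every field $K\supseteq k$, the ring $C_K\otimes_KC_K^{\rm op}$ embeds in a division ring.}

{\it Proof}. Put $U=U(G)$, and let $M=\bigoplus_{s\in\mathbb Z}Um_s$ be a free left $U$-module. Let $O$ be the field of fractions of the symmetric algebra $S(M)$. Then $G$ acts on $O$ by derivations. The shift $um_s\mapsto um_{s+1}$ defines an automorphism $\sigma$ of $O$ which commutes with this action. Since a rational function involves only finitely many variables, the fixed field of $\sigma$ is $k$.

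Let $W=O\otimes U$ be the smash product, in which
$$
ha=ah+h(a),\quad\forall\,h\in G,\ a\in O.
\eqno(2.2)
$$
Extend $\sigma$ to $W$ by letting it fix $U$, and set $C=W[t,t^{-1};\sigma]$. Filter $C$ by the degree in $U$. Then
$$
{\rm gr}\,C=(O\otimes S(G))[t,t^{-1};\sigma],
\eqno(2.3)
$$
so $C$ is a countable, infinite-dimensional domain.

i) The natural action of $W$ on $O$ is faithful. To see this, let $0\ne w=\sum a_iu_i$, with $a_i\in O$ and with the $u_i\in U$ linearly independent. Choose $s$ so that no $a_i$ involves the variables from $Um_s$. Then $w(m_s)=\sum a_i(u_im_s)\ne0$. An element $w\in W$ which commutes with $O$ acts as multiplication by $w(1)$. Hence the centralizer of $O$ in $W$ is $O$.

For $0\ne w\in W$ we have
$$
[m_0,wt^s]=(m_0w-wm_s)t^s.
\eqno(2.4)
$$
If $s\ne0$, the right side is nonzero, because the leading term of $w$ is multiplied by $m_0-m_s$. If $s=0$, it is zero or has smaller degree than $w$.

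Let $\mathcal I$ be a nonzero ideal of $C$. Choose $0\ne c=\sum w_st^s\in\mathcal I$ with as few nonzero terms as possible. After multiplying by a power of $t$, we may assume that $w_0\ne0$. By (2.4), a high power of ${\rm ad}\,m_0$ removes the term $w_0$ and leaves all the other terms nonzero. Minimality gives $c=w_0$, so $\mathcal I\cap W\ne0$. Commutators with elements of $O$ lower the degree in $W$. Thus a nonzero element of $\mathcal I\cap W$ of least degree commutes with $O$. It therefore lies in $O$ and is invertible, so $\mathcal I=C$.

By (2.4), a central element of $C$ lies in $W$. It then lies in $O$ and is fixed by $\sigma$, so it lies in $k$.

ii) The only nonzero idempotent of $C$ is 1, and $\dim_kC=\infty$. Apply Martindale's theorem.

iii) Give $K\otimes_kC\otimes_kC^{\rm op}$ the tensor product filtration. By (2.3), its associated graded ring is an iterated skew Laurent polynomial ring over
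$$
K\otimes_kO\otimes_kO\otimes_kS(G\oplus G).
$$
The latter is a localization of a polynomial ring over $K$, hence a commutative domain. So the graded ring is an Ore domain, and Cohn's theorem applies.
\hfill$\Box$

\vskip 4pt
The next lemma is the main step of the construction.

\vskip 4pt
{\bf Lemma 2.2}. {\it Let $C$ be as in Lemma 2.1, let $E$ be a finitely generated subalgebra of $C$, and let $c\in C$. Let $\rho\ge4$ and $0\ne f\in B=E\langle x_1,\dots,x_\rho\rangle$. There are an integer $q\ge1$ and a finitely generated subalgebra $E'$ of $C$ containing $E$ and $c$, such that the following holds. Whenever
$$
m>q,\qquad 0\le\rho'\le(\rho-3)m(m-q)-d(E'),
\eqno(2.5)
$$
there is a surjective homomorphism
$$
\phi:B\longrightarrow M_m(B'),\qquad B'=E'\langle y_1,\dots,y_{\rho'}\rangle,
$$
such that $\phi(a)=aI$ for all $a\in E$, and $\phi(f)$ generates the unit ideal.}

{\it Proof}. Choose $q\ge\max\{1,\deg f\}$. By Lemma 2.1 ii), there are $c_1,\dots,c_\rho\in C$ such that $\bar f=f(c_1,\dots,c_\rho)\ne0$. Since $C$ is simple, $1\in C\bar fC$. So we can choose a finitely generated subalgebra $E'$ which contains $E,c,c_1,\dots,c_\rho$ and satisfies $1\in E'\bar fE'$.

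Suppose that (2.5) holds. Then there are matrices $Y_4,\dots,Y_\rho\in M_m(B')$ whose first $q$ columns are zero, and whose remaining entries include $y_1,\dots,y_{\rho'}$ and a generating set of $E'$. Put $J=\sum_{a=1}^{m-1}e_{a+1,a}$. Define $\phi$ by $\phi(a)=aI$ for $a\in E$ and
$$
\begin{aligned}
\phi(x_1)&=c_1e_{11}+J,\\
\phi(x_2)&=c_2e_{11}+(1-c_2c_1^{m-1})e_{1m},\\
\phi(x_3)&=c_3e_{11}+e_{1m},\\
\phi(x_i)&=c_ie_{11}+Y_i,\qquad 4\le i\le\rho.
\end{aligned}
\eqno(2.6)
$$

We have $\phi(x_1)^{m-1}=\sum_{a=1}^mc_1^{m-a}e_{a1}$. It follows that
$$
e_{11}=\phi(x_2)\phi(x_1)^{m-1},\quad
J=(I-e_{11})\phi(x_1),\quad
e_{1m}=\phi(x_3)(I-e_{11}).
$$
Thus the image of $\phi$ contains every matrix unit $e_{ab}=J^{a-1}e_{1m}J^{m-b}$. It is therefore the full matrix algebra over a subalgebra of $B'$. This subalgebra contains all entries of the $Y_i$, so $\phi$ is surjective.

Let $v_1,\dots,v_m$ be the standard basis of the right $B'$-module of columns. By (2.6),
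$$
\phi(x_i)v_1=v_1c_i+\delta_{i1}v_2,\qquad
\phi(x_i)v_a=\delta_{i1}v_{a+1}\quad(2\le a\le q).
$$
Induction on $l$ shows that every word $w$ of degree $l\le q$ satisfies
$$
\phi(w)v_1\in v_1\,w(c_1,\dots,c_\rho)+\sum_{a=2}^{l+1}v_aB'.
\eqno(2.7)
$$
Hence the $(1,1)$ entry of $\phi(f)$ is $\bar f$. As $1\in B'\bar fB'$, the matrix $\phi(f)$ generates the unit ideal.
\hfill$\Box$

\vskip 4pt
We now bound the rank of a matrix algebra from below and from above.

\vskip 4pt
{\bf Lemma 2.3}. {\it Let $E$ be an algebra over a field $K$. Suppose that there is a homomorphism $\theta$ from $E\otimes_KE^{\rm op}$ to a division ring $\Delta$. Put $B=E\langle x_1,\dots,x_\rho\rangle$. If $M_N(B)$ is generated by $g$ elements, then}
$$
(g-1)N^2\ge\rho-1.
\eqno(2.8)
$$

{\it Proof}. Make $\Delta$ an $E$-bimodule by $a\cdot z\cdot b=\theta(a\otimes b)z$. Make it a $B$-bimodule by letting every $x_i$ act as zero on both sides. These actions commute with right multiplication by $\Delta$. Thus $V=M_N(K)\otimes_K\Delta$ is an $M_N(B)$-bimodule with a commuting structure of right $\Delta$-space, of dimension $N^2$.

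The $K$-linear derivations $M_N(B)\to V$ form a right $\Delta$-space $\mathcal D$. A derivation is determined by its values on generators, so
$$
\dim_\Delta\mathcal D\le gN^2.
\eqno(2.9)
$$

For every $z=(z_1,\dots,z_\rho)\in\Delta^\rho$ there is a derivation $B\to\Delta$ which vanishes on $E$ and sends $x_i$ to $z_i$. Applying it to each entry gives an element $\delta_z\in\mathcal D$. Every $T\in V$ gives an inner derivation ${\rm ad}\,T\in\mathcal D$.

Suppose that $T_{11}=0$ and $\delta_z+{\rm ad}\,T=0$. Since $\delta_z$ vanishes on the matrix units, $T$ commutes with all of them. Thus $T$ is diagonal with equal diagonal entries, and $T=0$. Then $z=0$ as well. Hence $\dim_\Delta\mathcal D\ge\rho+N^2-1$. Together with (2.9), this gives (2.8).
\hfill$\Box$

\vskip 4pt
{\bf Lemma 2.4}. {\it Let $N\ge3$ and $g\ge2$. If $R$ is an associative algebra with $d(R)\le(g-1)(N-1)(N-2)$, then $d(M_N(R))\le g$.}

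{\it Proof}. Choose matrices $Y_2,\dots,Y_g$ supported on the positions
$$
(a,b),\qquad 2\le a,b\le N,\quad a\ne b,
\eqno(2.10)
$$
whose entries together generate $R$. Put
$$
Q=\sum_{a=2}^{N-1}e_{a,a+1},\qquad P=e_{11}+Q,
\eqno(2.11)
$$
and $Z=e_{12}+e_{N1}+Y_2$. The subalgebra generated by $P,Z,Y_3,\dots,Y_g$ contains
$$
P^N=e_{11},\quad Q,\quad e_{11}Z=e_{12},\quad Ze_{11}=e_{N1}.
$$
It then contains $e_{1b}=e_{12}Q^{b-2}$ and $e_{a1}=Q^{N-a}e_{N1}$ for $a,b\ge2$. So it contains all matrix units and all the $Y_i$, and it equals $M_N(R)$.
\hfill$\Box$

\vskip 4pt
{\bf Theorem 2.5}. {\it Let $F$ be any field, $G$ a Lie $F$-algebra of at most countable dimension, and $\alpha\ge0$ a real number. There is a central simple $F$-algebra $A\supseteq U(G)$ with the following properties.

i) For infinitely many integers $N$ which are nonzero in $F$, there is an isomorphism $A\cong M_N(R)$ with $d(R)\le\alpha N^2+N+4$.

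ii) For every field $K\supseteq F$ and every $r\ge1$,}
$$
d(M_r(A_K))=2+\lfloor\alpha/r^2\rfloor.
$$

{\it Proof}. The structure constants of $G$ lie in a finite or countable subfield of $F$. All the assertions are preserved by extension of the base field. So we may assume that $F$ is finite or countable, and take $C$ from Lemma 2.1.

\vskip 3pt
\underline{\it Step 1: Construction}. We construct integers $N_j$ which are nonzero in $F$, finitely generated subalgebras $E_0\subseteq E_1\subseteq\cdots$ of $C$ with $d(E_j)\le N_j$, and surjections $A_j\to A_{j+1}$, where
$$
\rho_j=\lfloor\alpha N_j^2\rfloor+4,\qquad
B_j=E_j\langle x_1,\dots,x_{\rho_j}\rangle,\qquad
A_j=M_{N_j}(B_j).
\eqno(2.12)
$$
Begin with $N_0=1$ and $E_0=F$. List the elements of $A_0$ as $a_0,a_1,\dots$, and those of $C$ as $\gamma_0,\gamma_1,\dots$.

Suppose that $A_j$ has been constructed. If the image of $a_j$ in $A_j$ is nonzero, let $f\in B_j$ be one of its nonzero entries. Otherwise put $f=1$. Apply Lemma 2.2 to $E_j$, $\gamma_j$ and $f$, obtaining $q$ and $E_{j+1}=E'$. Since $\rho_j-3>\alpha N_j^2$, every sufficiently large $m$ satisfies $m>q$, $m\ge d(E_{j+1})$ and
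$$
\alpha N_j^2m^2+4\le(\rho_j-3)m(m-q)-d(E_{j+1}).
\eqno(2.13)
$$
Choose such an $m$ which is nonzero in $F$, and put $N_{j+1}=N_jm$. Lemma 2.2 gives a surjection $B_j\to M_m(B_{j+1})$. Applied to each entry, it gives a surjection $A_j\to A_{j+1}$. The image of $a_j$ in $A_{j+1}$ is zero or generates the unit ideal.

Let $A$ be the direct limit of the $A_j$. It is a quotient of the finitely generated algebra $A_0$. It is nonzero, because $1\ne0$ in each $A_j$.

\vskip 3pt
\underline{\it Step 2: Simplicity and the embedding}. Every nonzero element of $A$ is the image of some $a_j$, and so generates the unit ideal. Thus $A$ is simple.

Suppose that $z\in A_0$ has central image in $A$. Its commutators with the finitely many generators of $A_0$ all vanish in some $A_j$. The center of $A_j$ is $F$, so the image of $z$ in $A$ is a scalar. Hence $A$ is central simple.

The maps $E_j\to A_j$, $c\mapsto cI$, are compatible, and $\bigcup_jE_j=C$. They define a homomorphism $C\to A$, which is injective because $C$ is simple. In particular $U(G)\subseteq A$.

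\vskip 3pt
\underline{\it Step 3: The rank}. As a quotient of $M_{N_j}(B_j)$, the algebra $A$ has the form $M_{N_j}(R_j)$, where $R_j$ is a quotient of $B_j$. We have $d(R_j)\le\rho_j+d(E_j)$ and $N_j\to\infty$. This proves i).

Put $g=2+\lfloor\alpha/r^2\rfloor$. Then $(g-1)r^2>\alpha$, so for large $j$,
$$
\alpha N_j^2+N_j+4\le(g-1)(rN_j-1)(rN_j-2).
\eqno(2.14)
$$
By i) and Lemma 2.4, $d(M_r(A_K))\le g$.

Conversely, suppose that $h$ elements generate $M_r(A_K)$, and lift them to $M_r((A_0)_K)$. Each member of a finite generating set of $M_r((A_0)_K)$ becomes equal, in the direct limit, to a polynomial in these lifts. These finitely many equalities already hold at some stage $j$. Thus $h$ elements generate
$$
M_r((A_j)_K)=M_{rN_j}((B_j)_K).
$$
By Lemma 2.1 iii), we may apply Lemma 2.3 with $E=(E_j)_K$. We obtain
$$
(h-1)r^2N_j^2\ge\rho_j-1>\alpha N_j^2.
$$
So $h-1>\alpha/r^2$, that is, $h\ge g$. This proves ii).
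\hfill$\Box$

\vskip 10pt
\centerline{\bf \S3 Simple Lie algebras of prescribed rank}
\vskip 4pt

For an associative algebra $A$, let $[A,A]$ be the span of all commutators, regarded as a Lie algebra. General criteria for its finite generation are given in [AAJZ]. To find its exact rank in our case, we need a Lie version of Lemma 2.4.

\vskip 4pt
{\bf Lemma 3.1}. {\it Let $N\ge3$ be nonzero in $F$, and let $g\ge3$. If $R$ is an associative $F$-algebra with $d(R)\le(g-1)(N-1)(N-2)$, then the Lie algebra $[M_N(R),M_N(R)]$ is generated by $g$ elements.}

{\it Proof}. Take $Y_2,\dots,Y_g$, $P$ and $Q$ as in (2.10) and (2.11). Let $S$ be the Lie algebra generated by
$$
P-N^{-1}I,\quad e_{12}+Y_2,\quad e_{N1}+Y_3,\quad Y_4,\ \dots,\ Y_g.
\eqno(3.1)
$$
The first of these is a matrix over $F$ of trace zero, and the others have zero diagonal. So $S\subseteq[M_N(R),M_N(R)]$.

The operator $T={\rm ad}\,P$ preserves $S$. On matrices with zero first row and first column it equals ${\rm ad}\,Q$, and is nilpotent. Thus $T^le_{12}$ and $T^le_{N1}$ lie in $S$ for large $l$. We have
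$$
\begin{aligned}
Te_{1b}&=e_{1b}-e_{1,b+1}\quad(2\le b<N),& Te_{1N}&=e_{1N},\\
Te_{a1}&=-e_{a1}+e_{a-1,1}\quad(2<a\le N),& Te_{21}&=-e_{21}.
\end{aligned}
\eqno(3.2)
$$
So $T$ is invertible on each of the spaces $\sum_{b\ge2}Fe_{1b}$ and $\sum_{a\ge2}Fe_{a1}$, with cyclic vectors $e_{12}$ and $e_{N1}$ respectively. Then $T^le_{12}$ and $T^le_{N1}$ are also cyclic vectors, and both spaces lie in $S$. It follows that $S$ contains all $e_{ab}$ with $a\ne b$, and all the $Y_i$.

Let $y$ be the entry of $Y_i$ at a position $(a,b)$ in (2.10). Then
$$
[[e_{1a},Y_i],e_{ba}]=ye_{1a}\in S.
\eqno(3.3)
$$
For distinct $a,b,c$ and $u,v\in R$ we have
$$
[ue_{ab},ve_{bc}]=uve_{ac}.
\eqno(3.4)
$$
Since $N\ge3$, repeated use of (3.4) with $u=1$ or $v=1$ moves $y$ to any off-diagonal position. By (3.4) again,
$$
\{u\in R\mid ue_{ab}\in S\mbox{ for all }a\ne b\}
$$
is a subalgebra of $R$. It contains a generating set, so it equals $R$.

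It remains to consider diagonal commutators. For $a\ne b$, the algebra $S$ contains $[ue_{ab},ve_{ba}]$, and therefore also
$$
[ue_{aa},ve_{aa}]=[ue_{ab},ve_{ba}]-[vue_{ab},e_{ba}].
$$
Every other commutator of two matrices of the form $ue_{ab}$ has zero diagonal. Hence $S=[M_N(R),M_N(R)]$.
\hfill$\Box$

\vskip 4pt
{\bf Lemma 3.2} [H, Chapter 1]. {\it Let $A$ be a simple associative algebra which is infinite-dimensional over its center $Z$. Then the Lie algebra $[A,A]/(Z\cap[A,A])$ is simple. If the characteristic is not 2, then the Jordan algebra $A^{(+)}$, with product $a\circ b=ab+ba$, is also simple.}
\hfill$\Box$

\vskip 4pt
We can now prove the main result.

\vskip 4pt
{\bf Theorem 3.3}. {\it Let $F$ be any field, $H$ a Lie $F$-algebra of at most countable dimension, and $n\ge3$ an integer. Then $H$ embeds in a Lie $F$-algebra $L$ such that, for every field $K\supseteq F$,

i) $L_K$ is simple;

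ii) $L_K$ is generated by $n$ elements and is not generated by $n-1$ elements.}

{\it Proof}. Let $G=(H\otimes F[\tau])\rtimes F\partial$, where $\partial=d/d\tau$. Since $[\partial,h\otimes\tau]=h\otimes1$, we have $H\subseteq[G,G]$. Take $A\supseteq U(G)$ from Theorem 2.5 with $\alpha=n-2$, and put
$$
L=[A,A]/(F\cap[A,A]).
\eqno(3.5)
$$
Then $H\subseteq[A,A]$ and $H\cap F=0$, so $H$ embeds in $L$. The construction (3.5) commutes with extension of the base field. Each $A_K$ is central simple and infinite-dimensional, so Lemma 3.2 gives i).

Since $n-1>\alpha$, Theorem 2.5 i) allows us to write $A=M_N(R)$, with $N\ge3$ nonzero in $F$ and
$$
d(R)\le(n-1)(N-1)(N-2).
$$
By Lemma 3.1, $d(L_K)\le n$.

Suppose that $h$ elements generate $L_K$, and lift them to $[A_K,A_K]$. The associative subalgebra generated by the lifts contains the scalars, so it contains $[A_K,A_K]$. In particular it contains $R_Ke_{ab}$ for all $a\ne b$, and thus equals $A_K$. By Theorem 2.5 ii), $h\ge d(A_K)=n$. This proves ii).
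\hfill$\Box$

\vskip 4pt
{\bf Corollary 3.4}. {\it Over every field of characteristic not 2, there are finitely generated central simple Jordan algebras of arbitrarily large rank.}

{\it Proof}. Let $A=M_N(R)$ be as in the preceding proof. By Lemma 3.2, $A^{(+)}$ is central simple. Any generating set of $A^{(+)}$ generates $A$, so $d(A^{(+)})\ge n$. For distinct $a,b,c$ we have
$$
ue_{ab}\circ ve_{bc}=uve_{ac},\qquad
(ue_{ab}\circ e_{ba})\circ e_{aa}=2ue_{aa}.
$$
So $A^{(+)}$ is generated by the matrix units together with the elements $ue_{ab}$, where $u$ runs over a finite generating set of $R$.
\hfill$\Box$

\vskip 4pt
{\it Example 3.5}. Take $F=\mathbb C$ and $n=3$ in Theorem 3.3. We obtain a simple complex Lie algebra, generated by three elements, in which any two elements generate a proper subalgebra. Thus Kuranishi's theorem does not extend to finitely generated simple Lie algebras.

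\vskip 4pt
{\it Remark 3.6}. The algebras $A$ of Theorem 2.5 are not finitely presented. Otherwise $A$ would equal some $A_j$, and no $A_j$ is simple. Our construction does not decide the corresponding question for finitely presented simple algebras.

\vskip 16pt
\centerline{\bf References}
{\small
\begin{description}

\item[{[AAJZ]}] A. Alahmadi, H. Alsulami, S.K. Jain, E. Zelmanov, Finite generation of Lie algebras associated with associative algebras, {\it J. Algebra}, {\bf 426} (2015), 69--78.

\item[{[Be]}] G.M. Bergman, Coproducts and some universal ring constructions, {\it Trans. Amer. Math. Soc.}, {\bf 200} (1974), 33--88.

\item[{[Bo]}] J.-M. Bois, Generators of simple Lie algebras in arbitrary characteristics, {\it Math. Z.}, {\bf 262} (2009), 715--741.

\item[{[BCM]}] L.A. Bokut, Y. Chen, Q. Mo, Gr\"obner--Shirshov bases and embeddings of algebras, {\it Internat. J. Algebra Comput.}, {\bf 20} (2010), 875--900.

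\item[{[CJZ]}] O. Cantor, U. Jezernik, A. Zozaya, Two-generation of traceless matrices over finite fields, {\it Linear Algebra Appl.} (2025).

\item[{[C]}] P.M. Cohn, On the embedding of rings in skew fields, {\it Proc. London Math. Soc.} (3), {\bf 11} (1961), 511--530.

\item[{[ELN]}] G.A. Elliott, C.G. Li, Z. Niu, A simple separable C$^*$-algebra which is not singly generated, arXiv:2608.13707.

\item[{[Gr]}] B. Greenfeld, Growth of finitely generated simple Lie algebras, arXiv:2006.14504.

\item[{[Gu]}] V.S. Guba, A finitely generated simple group with free 2-generated subgroups, {\it Siberian Math. J.}, {\bf 27} (1986), 670--684.

\item[{[H]}] I.N. Herstein, {\it Topics in Ring Theory}, University of Chicago Press, 1969.

\item[{[K]}] M. Kuranishi, On everywhere dense imbedding of free groups in Lie groups, {\it Nagoya Math. J.}, {\bf 2} (1951), 63--71.

\item[{[M]}] W.S. Martindale III, Prime rings satisfying a generalized polynomial identity, {\it J. Algebra}, {\bf 12} (1969), 576--584.

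\item[{[OT]}] D. Osin, A. Thom, Normal generation and $\ell^2$-Betti numbers of groups, {\it Math. Ann.}, {\bf 355} (2013), 1331--1347.

\item[{[SZZ]}] Y. Su, K. Zhao, L. Zhu, Simple Lie color algebras of Weyl type, {\it Israel J. Math.}, {\bf 137} (2003), 109--123.

\end{description}}

\end{document}
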